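\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{expos}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gmm}{\mathbb{G}_m}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tp}[2]{\langle #1;\,#2\rangle}
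\newcommand{\UU}{\mathsf{U}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\mut}[2]{{}^{#1}\mkern-2mu\mu_{#2}}

\begin{document}

\title{\bf Chow rings of quasi-split simple algebraic groups\\ via Tate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ananyevskiy and Geldhauser that describes the Chow ring, with coefficients in a field, of a quasi-split geometrically almost simple algebraic group. The non-split cases are deduced from classical facts about split flag varieties, using one localization argument and the long exact sequence in Tate cohomology. The proof needs no equivariant Chow groups, motives or computer calculations, and it assumes no earlier computation for a non-split group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a semisimple group with a Borel subgroup $B$. When $G$ is split, Grothendieck \cite{Gro58} showed that the Chow ring of the variety $G$ is the quotient of $\CH^*(G/B)$ by the first Chern classes of the characters of $B$. Kac \cite{Kac85} determined this quotient modulo every prime, and his table later became the basis of the $J$-invariant \cite{PSZ08}.

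For non-split quasi-split groups the answer was found by Ananyevskiy and Geldhauser \cite{AG24}. Their proof has four main ingredients. The first is an equivariant theory of Chow rings modulo norms, with K\"unneth and Eilenberg--Moore theorems and a computation for the classifying space of $\pi_1(G)$. The second is the table of Geldhauser and Zhykhovich \cite[Section~8]{GZ22}, which supplies the answer modulo norms for adjoint groups. The third is a geometric study of the submaximal orthogonal Grassmannian. The fourth consists of computer calculations with Schubert cycles in types ${}^2\mr{E}_6$ and ${}^6\mr{D}_4$. In this article we prove the same theorem without these ingredients.

Let $\FF$ be a field of characteristic $p$. For $p>0$ we abbreviate
\[
\tp{d}{m}:=\FF[e_d]/(e_d^{p^m}),\qquad \deg e_d=d,
\]
and for $p=2$ we put
\[
\UU_n:=\bigotimes_{3\le d\le n,\ d\text{ odd}}\tp{d}{1},\qquad
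\OO_n:=\bigotimes_{3\le d\le n,\ d\text{ odd}}\tp{d}{[\log_2 \tfrac{2n}{d}]}.
\]
In this notation, with generators indexed by their degrees, \cite[Theorem~1]{AG24} reads as follows.

\begin{maintheorem}\label{thm:main}
Let $k$ be a field and $G$ a quasi-split geometrically almost simple $k$-group, of type $\Delta(G)$ and with fundamental group $\pi_1(G)$. The graded algebra $\Ch^*(G):=\CH^*(G)\otimes\FF$ has the following description.
\begin{enumerate}
\item For the triples $(\Delta(G),\pi_1(G),p)$ of Table~\ref{tab:main} it is given in the last column.
{\def\arraystretch{1.25}
\begin{longtable}{l|l|l|l}
\caption{Split groups (above the double line) and non-split groups (below it)}\label{tab:main}\\
$\Delta(G)$ & $\pi_1(G)$ & $p$ & $\Ch^*(G)$\\ \hline
$\mr{A}_{n-1}$ & $\mu_l$, $l\mid n$ & $p\mid l$ & $\tp{1}{v_p(n)}$\\
$\mr{B}_n$ & $1$ & $2$ & $\OO_n$\\
 & $\mu_2$ & $2$ & $\tp{1}{[\log_2 2n]}\otimes\OO_n$\\
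$\mr{C}_n$ & $\mu_2$ & $2$ & $\tp{1}{v_2(n)+1}$\\
$\mr{D}_n$, $n\ge3$ & $1$ & $2$ & $\OO_{n-1}$\\
 & $\mu_2^{so}$ & $2$ & $\tp{1}{[\log_2(2n-1)]}\otimes\OO_{n-1}$\\
 & $\mu_2^{hs}$, $n$ even & $2$ & $\tp{1}{v_2(n)}\otimes\OO_{n-1}$\\
 & $\mu_4$ or $\mu_2\times\mu_2$ & $2$ & $\tp{1}{v_2(n)}\otimes\tp{1}{[\log_2(2n-1)]}\otimes\OO_{n-1}$\\
$\mr{G}_2,\mr{F}_4,\mr{E}_6$ & any & $2$ & $\tp{3}{1}$\\
$\mr{F}_4,\mr{E}_7$ & any & $3$ & $\tp{4}{1}$\\
$\mr{E}_6$ & $1$ & $3$ & $\tp{4}{1}$\\
 & $\mu_3$ & $3$ & $\tp{1}{2}\otimes\tp{4}{1}$\\
$\mr{E}_7$ & $1$ & $2$ & $\tp{3}{1}\otimes\tp{5}{1}\otimes\tp{9}{1}$\\
 & $\mu_2$ & $2$ & $\tp{1}{1}\otimes\tp{3}{1}\otimes\tp{5}{1}\otimes\tp{9}{1}$\\
$\mr{E}_8$ & $1$ & $2$ & $\tp{3}{3}\otimes\tp{5}{2}\otimes\tp{9}{1}\otimes\tp{15}{1}$\\
 & $1$ & $3$ & $\tp{4}{1}\otimes\tp{10}{1}$\\
 & $1$ & $5$ & $\tp{6}{1}$\\ \hline\hline
${}^2\mr{A}_{n-1}$, $n\ge3$ & $\mut{2}{l}$, $l\mid n$, $l$ odd & $2$ & $\UU_n$\\
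${}^2\mr{A}_{2r-1}$, $r\ge2$ & $\mut{2}{2m}$, $m\mid r$, $m$ odd & $2$ & $\tp{1}{v_2(r)+1}\otimes\UU_{2r}$\\
 & $\mut{2}{2m}$, $m\mid r$, $m$ even & $2$ & $\tp{1}{1}\otimes\tp{2}{v_2(r)}\otimes\UU_{2r}$\\
${}^2\mr{D}_n$, $n\ge3$ & $1$ & $2$ & $\OO_n$\\
 & $\mu_2$ & $2$ & $\tp{1}{[\log_2n]+1}\otimes\OO_n$\\
 & $\mut{2}{4}$, $n$ odd & $2$ & $\tp{1}{1}\otimes\tp{2}{[\log_2n]}\otimes\OO_n$\\
${}^3\mr{D}_4,{}^6\mr{D}_4$ & $1$ & $2$ & $\tp{3}{1}$\\
 & any & $3$ & $\tp{4}{1}$\\
${}^2\mr{E}_6$ & any & $2$ & $\tp{3}{1}\otimes\tp{5}{1}\otimes\tp{9}{1}$\\
 & $1$ & $3$ & $\tp{4}{1}$
\end{longtable}}

\item For the triple $({}^2\mr{D}_n,\mut{2}{2,2},2)$, where $n=2^vd$ with $v\ge1$ and $d$ odd, it is
\[
\bigl(\tp{1}{v}\otimes\tp{2}{[\log_2n]}\otimes\OO_n\bigr)\big/(e_1y),\qquad
y=\begin{cases}\sum_{j=0}^{v-1}e_1^{n-2^{j+1}}e_2^{2^j},& d=1,\\ e_d^{2^v},& d\ge3.\end{cases}
\]

\item For the following triples it is again given in the last column.
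\begin{center}\small\def\arraystretch{1.4}
\begin{tabular}{l|l|l|l}
$\Delta(G)$ & $\pi_1(G)$ & $p$ & $\Ch^*(G)$\\ \hline
${}^2\mr{A}_{n-1}$ & $\mut{2}{l}$, $l\mid n$ & $2\ne p\mid l$ & $\FF[e_2]/(e_2^m)$, $m=(p^{v_p(n)}+1)/2$\\
${}^3\mr{D}_4$ & $\mut{3}{2,2}$ & $2$ & $\FF[e_2,e_3,e_3']/(e_2^4,e_3^2,(e_3')^2,e_2e_3,e_2e_3',e_2^3+e_3e_3')\otimes\tp{3}{1}$\\
${}^6\mr{D}_4$ & $\mut{6}{2,2}$ & $2$ & $\FF[e_2,e_3]/(e_2^4,e_3^2,e_2e_3)\otimes\tp{3}{1}$\\
${}^2\mr{E}_6$ & $\mut{2}{3}$ & $3$ & $\FF[e_2]/(e_2^5)\otimes\tp{4}{1}$
\end{tabular}
\end{center}

\item For every other triple it is $\FF$.
\end{enumerate}
\end{maintheorem}

\noindent
The split part of the statement is Kac's theorem. Like \cite{AG24}, we take it as known. The other facts about split groups that we use are stated in Appendix~\ref{sec:appendix}.

\medskip
\textbf{Outline of the proof.} It suffices to treat a prime field $\FF$ and a non-split group $G$. Let $K/k$ be its splitting field, $\Gamma:=\Gal(K/k)$ and $A:=\Ch^*((G/B)_K)$.

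\textbf{Case (1)}, $p=[K:k]$. Up to an affine fibration, $G$ is a torsor over $G/B$ under a product of tori of three elementary kinds. Each of the corresponding torsors is open in a vector bundle or in a $\PP^1$-bundle. Localization then expresses $\Ch^*(G)$ modulo norms through the Tate cohomology ring $\widehat A=A^\Gamma/\Tr A$, for all isogeny types at once (Theorem~\ref{thm:char}). For adjoint groups it gives $\Ch^*(G)$ itself, which yields part~(2). In all other cases the norms vanish by Lemma~\ref{lem:norm}.

It remains to compute $\widehat A$. In type ${}^2\mr{A}_{n-1}$ we impose the relations of $A$ one at a time and follow the Tate cohomology. In type ${}^2\mr{D}_n$ the Galois action is visible in the standard presentation of $A$. In type ${}^2\mr{E}_6$ we again impose the relations one at a time. Only those of degrees $2$ and $3$ have to be written down, because a count of dimensions determines the effect of the others. In type ${}^3\mr{D}_4$ a count of dimensions and Poincar\'e duality suffice.

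\textbf{Case (2)}, $p\ne[K:k]=2$. Here $\Ch^*(G)=\Ch^*(G_K)^\Gamma$. In types ${}^2\mr{A}_{n-1}$ and ${}^2\mr{E}_6$ the diagram automorphism is $-w_0$, so the invariants are the elements of even degree.

\textbf{Case (3)}, the remaining cases of types ${}^3\mr{D}_4$ and ${}^6\mr{D}_4$. These follow from Case~(1) by transfer and averaging.

\medskip
\textbf{Relation to earlier work.} Chow rings modulo norms were used in \cite{Ka12,KZ13,Fi19,GZ22}, and these papers contain closely related computations for quasi-split homogeneous varieties. From \cite{AG24} we keep the plan of computing modulo norms and then showing that the norms vanish. The change of variables in type $\mr{D}_n$, the use of intermediate fields in type ${}^6\mr{D}_4$ and the explicit invariants in Proposition~\ref{prop:D4rest} are also adapted from there. Lemma~\ref{lem:torsor}(1) is an elementary relative of \cite[Theorem~3.1]{Sal22} and of a Gysin sequence in \cite{AG24}. Zibrowius \cite{Zi15} and Hemmert \cite{He19} computed Tate cohomology of quotient rings one relation at a time in their work on the $KO$-theory of flag varieties. Whatever we need from these sources is proved below.

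\medskip
\textbf{Notation.} From now on $G$ is a non-split quasi-split geometrically almost simple group over $k$, with a maximal torus and a Borel subgroup $T\le B$, and $\FF$ is a prime field.

\begin{center}
\begin{tabular}{l|l}
$v_p$ & the $p$-adic valuation\\
$K$, $\Gamma$ & the minimal splitting field of $G$ and the group $\Gal(K/k)$\\
$\sigma$ & a generator of $\Gamma$, when $\Gamma$ is cyclic\\
$\pi$ & the projection $Y_K\to Y$, for any $k$-variety $Y$\\
$X\subseteq\Lambda$ & the character lattice of $T_K$ and the weight lattice\\
$W$, $s_i$, $\alpha_i$, $\varpi_i$ & the Weyl group, simple reflections, simple roots and fundamental weights\\
$\mc A$, $A$ & $\CH^*((G/B)_K)$ and $\mc A\otimes\FF$\\
$M^d$, $\mc P(M)$ & the degree $d$ part of a graded space $M$, and $\sum_d\dim M^d\cdot t^d$\\
$c_i(x_1,\dots,x_n)$ & the $i$-th elementary symmetric polynomial
\end{tabular}
\end{center}
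Simple roots are numbered as in Bourbaki. An element and its class in a quotient are denoted by the same letter.

\section{Chow ring of a quasi-split group via Tate cohomology}

In this part $\Gamma=\langle\sigma\rangle$ has prime order $p$ and $\FF=\FF_p$. We reduce the computation of $\Ch^*(G)$ to algebra in the ring $A$.

\subsection{Tate cohomology of a hypersurface}

In this section we describe how Tate cohomology changes when one relation is imposed.

\begin{definition}\label{def:tate}
For an $\FF_p[\Gamma]$-module $M$ put $\Tr:=\sum_{g\in\Gamma}g$ and
\[
\widehat M:=M^\Gamma/\Tr M.
\]
If $M$ is a commutative algebra on which $\Gamma$ acts by automorphisms, then $\widehat M$ is an algebra, and we put $N(a):=\prod_{g\in\Gamma}g(a)$.
\end{definition}

If $\Gamma$ permutes a basis of $M$, then the fixed basis vectors form a basis of $\widehat M$, and the class of an invariant element is obtained by discarding its other terms. In particular, if $M$ is a polynomial ring whose variables are permuted by $\Gamma$, then $\widehat M$ is the polynomial ring in the products over the orbits.

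For $p=2$ the identity $N(a+b)=N(a)+N(b)+\Tr(a\,\sigma b)$ shows that $N\colon M\to\widehat M$ is a ring homomorphism (cf.\ \cite[Section~3]{TV16}). It satisfies $N(\sigma a)=N(a)$, and $N(a)=a^2$ for invariant $a$.

\begin{lemma}\label{lem:tate}
Let $p=2$ and let $M$ be a graded algebra with a $\Gamma$-action, finite-dimensional in each degree. Let $f\in M^d$ be an invariant non-zero-divisor of $M$, and let $J$ be the annihilator of $f$ in $\widehat M$.
\begin{enumerate}\itemsep0pt
\item If $J=0$, then $\widehat{M/fM}=\widehat M/f\widehat M$.
\item If $f=\Tr u$, then $\widehat{M/fM}$ is a free $\widehat M$-module with basis $1,u$.
\item In general, $\mc P(\widehat{M/fM})=(1-t^d)\,\mc P(\widehat M)+2t^d\,\mc P(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\widehat M$ is the homology of $M$ for the differential $\Tr=1+\sigma$. The homology sequence of $0\to M\xrightarrow{f}M\to M/fM\to0$ gives an exact sequence of $\widehat M$-modules
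\[
0\to\widehat M/f\widehat M\to\widehat{M/fM}\xrightarrow{\partial}J\to0,
\]
where $\partial(a)=b$ if $\Tr a=fb$. All three claims follow, the second because $\partial(u)=1$.
\end{proof}

\subsection{Torsors under non-split tori}

In this section we carry out the localization argument. For a smooth $k$-variety $Y$ let
\[
\CH^*_K(Y):=\Ch^*(Y)/\pi_*\Ch^*(Y_K)
\]
be its Chow ring modulo norms.

\begin{lemma}\label{lem:torsor}
Let $E\to Y$ be a torsor under $R_{K/k}\Gmm$ over a smooth variety, let $\mc L$ be the corresponding line bundle over $Y_K$, and put $\mc V:=\pi_*\mc L$.
\begin{enumerate}\itemsep0pt
\item The pullback $\Ch^*(Y)\to\Ch^*(E)$ is surjective, and its kernel is generated by $c_p(\mc V)$ and $\pi_*\bigl(c_1(\mc L)\cdot\Ch^*(Y_K)\bigr)$.
\item If $p=2$, then $\CH^*_K(E/\Gmm)=\CH^*_K(Y)[x]/(x^2+c_1(\mc V)x+c_2(\mc V))$, where $\deg x=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
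We have $\mc V_K=\bigoplus_{g\in\Gamma}g^*\mc L$. Let $H$ be the kernel of the projection $\mc V_K\to\mc L$. Then $E$ is open in $\mc V$, and $E_K$ is the complement of the $p$ conjugates of $H$.

Let $z$ be a scheme-theoretic point of $\mc V\setminus E$ outside the zero section. A point of $\mc V_K$ above $z$ lies on some conjugate of $H$ but not on all of them, so it is not fixed by $\Gamma$. Since $p$ is prime, there are $p$ points above $z$. They all have the same residue field as $z$, and one of them lies on $H$. Hence every cycle on $\mc V\setminus E$ is the sum of a cycle on the zero section and the pushforward of a cycle on $H$. In $\Ch^*(\mc V)=\Ch^*(Y)$ these two kinds of cycles give $c_p(\mc V)\cdot\Ch^*(Y)$ and $\pi_*(c_1(\mc L)\cdot\Ch^*(Y_K))$. The localization sequence proves~(1).

For $p=2$ the variety $E/\Gmm$ is open in $\PP(\mc V)$, and its complement is the isomorphic image of $\PP(H)\subseteq\PP(\mc V)_K$. All cycles on the complement are therefore norms, and $\CH_K^*(E/\Gmm)=\CH^*_K(\PP(\mc V))$. The projective bundle theorem over $k$ and over $K$ gives~(2).
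\end{proof}

\subsection{Presentation of the Chow ring}

In this section we extend Grothendieck's presentation to $G$ and give a criterion for the vanishing of norms. The first lemma is well known, see \cite[Lemma~29]{CM06}.

\begin{lemma}\label{lem:flag}
For any $\Gamma$ and any $p$, the map $\pi^*$ identifies $\Ch^*(G/B)$ with $A^\Gamma$.
\end{lemma}
\begin{proof}
The Bruhat cell of $w\in W$ is defined over the fixed field $k_w$ of the stabilizer of $w$ in $\Gamma$. It is isomorphic to a unipotent $k_w$-group that splits over $K$. As $K/k_w$ is separable, this group is split \cite[Theorem~B.3.4]{CGP15}, so the cell is an affine space over $k_w$. Thus $G/B$ has a stratification by such affine spaces, indexed by the $\Gamma$-orbits in $W$, and the closures of the strata span $\Ch^*(G/B)$. Their pullbacks are the orbit sums of Schubert classes, which form a basis of $A^\Gamma$.
\end{proof}

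Under this identification $\pi_*$ becomes $\Tr$, so $\CH^*_K(G/B)=\widehat A$. If $\mc L_\lambda$ is the line bundle over $(G/B)_K$ attached to a weight $\lambda$, then $c_1(\pi_*\mc L_\lambda)=\Tr\lambda$ and $c_p(\pi_*\mc L_\lambda)=N(\lambda)$. Put
\[
C:=\widehat A/(X^\Gamma,N(X)).
\]

\begin{theorem}\label{thm:char}
Suppose that $p=[K:k]$.
\begin{enumerate}\itemsep0pt
\item If the map $\Lambda^\Gamma\to(\Lambda/X)^\Gamma$ is surjective, which holds when $G$ is simply connected or adjoint, then
\[
\Ch^*(G)=A^\Gamma/(X^\Gamma,N(X),\Tr(XA)),\qquad \CH^*_K(G)=C.
\]
\item Otherwise $p=2$, the group $(\Lambda/X)^\Gamma$ has order $2$, and for any weight $\lambda$ representing its generator
\[
\CH^*_K(G)\cong C[x]/(x^2+N(\lambda)),\qquad\deg x=1.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The unipotent radical $U$ of $B$ is split. By homotopy invariance we may replace $G$ by the $T$-torsor $G/U\to G/B$.

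The group $\Gamma$ permutes the fundamental weights, so $H^1(\Gamma,\Lambda)=0$ and $H^1(\Gamma,X)$ is the cokernel of $\Lambda^\Gamma\to(\Lambda/X)^\Gamma$. If $G$ is simply connected or adjoint, then $\Gamma$ permutes a basis of $X$ and this cokernel vanishes. This covers $p=3$. If $p=2$, then every $\Gamma$-lattice is a direct sum of copies of $\Z$, $\Z[\Gamma]$ and the sign lattice \cite[Theorem~74.3]{CR62}. The number of sign summands of $X$ is $\dim H^1(\Gamma,X)$. It is at most one, since $(\Lambda/X)^\Gamma$ has order at most $2$ by~\ref{rec:lattices}.

In case (1), therefore, $\Gamma$ permutes a basis of $X$, and $T$ is a product of copies of $\Gmm$ and $R_{K/k}\Gmm$. We pass from $G/B$ to $G/U$ one factor at a time. At each stage the Chow ring over $K$ is a quotient of $A$. A factor $\Gmm$ with character $\chi$ divides the Chow ring by $\chi$. By Lemma~\ref{lem:torsor}(1), a factor $R_{K/k}\Gmm$ with basic characters $g\chi$, $g\in\Gamma$, divides it by $N(\chi)$ and $\Tr(\chi A)$. The other listed relations also hold on $G/U$, because every $\chi\in X$ gives a trivial line bundle over $(G/U)_K$, and every $\chi\in X^\Gamma$ gives one over $G/U$. This proves the first formula. The second follows since $A\to\Ch^*(G_K)$ is surjective.

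In case (2) write $X=X_0\oplus\Z\chi$, where $\Gamma$ permutes a basis of $X_0$ and $\sigma\chi=-\chi$. Let $T=T_0\times T_1$ be the corresponding decomposition and $Y\to G/B$ the induced $T_0$-torsor. The argument above gives $\CH^*_K(Y)=\widehat A/(X_0^\Gamma,N(X_0))$. Since $H^1(\Gamma,\Lambda)=0$, we have $\chi=\lambda-\sigma\lambda$ for some $\lambda\in\Lambda$. Then $N(\chi)=2N(\lambda)=0$ in $\widehat A$. As $X^\Gamma=X_0^\Gamma$, we get $\CH_K^*(Y)=C$.

The $T$-torsor $G/U$ is induced from a torsor under the maximal torus $\tilde T$ of the simply connected cover. The weight $\lambda$ defines a homomorphism $\tilde T\to R_{K/k}\Gmm$ lifting $\tilde T\to T_1\cong(R_{K/k}\Gmm)/\Gmm$. Hence $G/U\to Y$ is of the form $E/\Gmm$, with $\mc L$ the pullback of $\mc L_\lambda$. Lemma~\ref{lem:torsor}(2) gives the stated formula for this $\lambda$. Finally, $\lambda\notin X$ because $\chi\notin(1-\sigma)X$. So $\lambda$ represents the generator of $(\Lambda/X)^\Gamma$, and $N(\lambda)\in C$ depends only on $\lambda$ modulo $X$.
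\end{proof}

\begin{lemma}\label{lem:norm}
Let $p=[K:k]=2$. Suppose that the ring $\Ch^*(G_K)=A/XA$ is generated by the image of $A^\Gamma$ and one weight $\lambda$ with $\lambda+\sigma\lambda\in X$. Then $\Ch^*(G)=\CH^*_K(G)$.
\end{lemma}
\begin{proof}
Since $\lambda^2=\Tr(\lambda)\lambda+N(\lambda)$, the elements $1$ and $\lambda$ generate $\Ch^*(G_K)$ as a $\Ch^*(G)$-module. We have $\pi_*1=2=0$. The element $\pi_*\lambda$ is the image of $\Tr\lambda\in X^\Gamma$, so it vanishes as well. By the projection formula $\pi_*=0$.
\end{proof}

\section{Chow ring of a quasi-split simple group: the computation}

In this part we go through the types. Propositions~\ref{prop:A}, \ref{prop:D}, \ref{prop:E6} and~\ref{prop:3D4} treat $p=[K:k]$. Propositions~\ref{prop:away} and~\ref{prop:D4rest} treat all other cases. Together they prove Theorem~\ref{thm:main}.

For the classical types we use the algebra
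\[
F_n:=\FF_2[x_1,\dots,x_n]/(c_1,\dots,c_n),\qquad c_i:=c_i(x_1,\dots,x_n).
\]
It is free over $\FF_2[x_n]/(x_n^n)$, and $F_n/(x_n)=F_{n-1}$. The least $i>0$ with $\binom ni$ odd is $2^{v_2(n)}$, so identifying all the variables gives
\begin{equation}\label{eq:diag}
F_n/(x_i+x_j\mid i,j\le n)=\FF_2[x_n]/(x_n^{2^{v_2(n)}}).\tag{$*$}
\end{equation}

\subsection{Groups of type ${}^2\mr{A}_{n-1}$ at $p=2$}

In this section we apply Lemma~\ref{lem:tate} to the relations of $A=F_n$, on which $\sigma x_i=x_{n+1-i}$. Put $r:=[n/2]$ and $b_i:=N(x_i)$ for $1\le i\le r$. Let $F_r(b)$ denote the algebra $F_r$ written in the variables $b_i$ of degree $2$.

\begin{lemma}\label{lem:A}
There are classes $u_d\in\widehat A^d$, indexed by the odd $d\le n$, with $d=1$ omitted when $n$ is odd, whose square-free monomials form a basis of $\widehat A$ over $F_r(b)$. If $n$ is odd, then $u_d^2\in(b_1,\dots,b_r)$. If $n$ is even, then $u_d^2=0$ and $u_1=\varpi_r$.
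\end{lemma}
\begin{proof}
Let $S:=\FF_2[x_1,\dots,x_n]$. Put $\xi:=x_{r+1}$ for odd $n$ and $\xi:=0$ for even $n$. Then $\widehat S=\FF_2[b_1,\dots,b_r,\xi]$. Keeping only the fixed monomials we find
\[
c_{2i}=c_i(b_1,\dots,b_r),\qquad c_{2i+1}=\xi\cdot c_i(b_1,\dots,b_r)\qquad\text{in }\widehat S.
\]
The sequence $c_1,\dots,c_n$ is regular in $S$ in any order. We first divide by $c_1$ if $n$ is odd, and then by $c_2,c_4,\dots,c_{2r}$. These elements form a regular sequence in $\widehat S$, so by Lemma~\ref{lem:tate}(1) the Tate cohomology of the quotient is $F_r(b)$. The remaining $c_d$ vanish there. By Lemma~\ref{lem:tate}(2) each of them contributes a class $u_d$, and we obtain the stated basis.

We have $u_d^2=N(u_d)$. This lies in $(b_1,\dots,b_r)$, because the homomorphism $N\colon A\to\widehat A$ sends each $x_i$ to some $b_j$ or to $0$. For even $n$ put $a_i:=c_i(x_1,\dots,x_r)$. Then $c_d=\sum_ia_{d-i}\,\sigma(a_i)$, so we can choose
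\[
u_d:=\sum_{i<d/2}a_{d-i}\,\sigma(a_i).
\]
In particular $u_1=\varpi_r$. Since $N(a_j)=c_j(b_1,\dots,b_r)=0$ in $\widehat A$ for $j>0$, we get $N(u_d)=0$.
\end{proof}

\begin{proposition}\label{prop:A}
Theorem~\ref{thm:main} holds for $\Delta(G)={}^2\mr{A}_{n-1}$ and $p=2$.
\end{proposition}
\begin{proof}
The weight $x_1$ generates $A/XA$, and $x_1+\sigma x_1=x_1-x_n$ is a root. Hence $\Ch^*(G)=\CH^*_K(G)$ by Lemma~\ref{lem:norm}, and we can apply Theorem~\ref{thm:char}. Let $\pi_1(G)=\mut{2}{l}$.

If $l$ is odd, then $(\Lambda/X)^\Gamma=0$. Since $l\Lambda\subseteq X$, the ideal $(X^\Gamma,N(X))$ is generated by the $b_i$ and, for even $n$, by $u_1$. Thus $\Ch^*(G)\cong\UU_n$.

Let $l=2m$ and $n=2r$. The image of $N(X)$ is spanned by the $b_i+b_j$. By~\eqref{eq:diag} these relations turn $F_r(b)$ into $\tp{2}{v_2(r)}$, with generator $b_1$. The lattice $\Lambda^\Gamma$ is generated by the traces $\varpi_i+\varpi_{n-i}\in X$ and by $\varpi_r$, whose class in $\Lambda/X=\Z/2m$ is $r$.

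If $r/m$ is odd, this class generates $(\Lambda/X)^\Gamma$, and $X^\Gamma$ maps to zero in $\widehat A$. Hence
\[
\Ch^*(G)\cong\tp{1}{1}\otimes\tp{2}{v_2(r)}\otimes\UU_n.
\]
This agrees with Table~\ref{tab:main}, since here $v_2(r)=0$ when $m$ is odd. If $r/m$ is even, then $u_1=\varpi_r\in X^\Gamma$, and Theorem~\ref{thm:char}(2) with $\lambda=mx_1$ gives
\[
\Ch^*(G)\cong\FF_2[b_1,x]/(b_1^{2^{v_2(r)}},\,x^2+mb_1)\otimes\UU_n.
\]
This also agrees with the table, for either parity of $m$.
\end{proof}

\subsection{Groups of type ${}^2\mr{D}_n$ at $p=2$}

In this section we compute the whole ring $A^\Gamma$. By~\ref{rec:classical},
\[
A=F_n[z_1,z_2,\dots]/(z_i^2+z_{2i}\text{ for }i\ge1;\ z_i\text{ for }i\ge n),
\]
where $2z_i=c_i(x_1,\dots,x_n)$ in $\mc A$. Put $h:=x_n$. The automorphism $\sigma$ changes the sign of $h$ and fixes the other $x_i$, so it acts trivially on $F_n$. Since $\mc A$ is torsion-free, $z_i-\sigma z_i=h\cdot c_{i-1}(x_1,\dots,x_{n-1})$. In $F_n$ we have $\prod_{j<n}(1+x_j)=(1+h)^{-1}$, and therefore
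\[
\sigma z_i=z_i+h^i\qquad\text{in }A.
\]
It follows that the elements $y_i:=z_i+h^{i-1}z_1$ are invariant. They satisfy $y_1=0$, $y_2=N(z_1)$ and
\begin{equation}\label{eq:y}
y_{2i}=y_i^2+h^{2i-2}y_2\quad(i\ge1),\qquad y_i=0\quad(i>n),\qquad hy_n=0.\tag{$**$}
\end{equation}

\begin{lemma}\label{lem:D}
Let $F$ be a graded quotient of $F_n$ that is free over $\FF_2[h]/(h^n)$, and put $A_F:=F\otimes_{F_n}A$. Then $A_F^\Gamma$ is the $F$-algebra with generators $y_2,y_3,\dots$ and relations~\eqref{eq:y}. Moreover, $\Tr A_F=hA_F^\Gamma$.
\end{lemma}
\begin{proof}
Since $y_i\equiv z_i$ modulo $h$ for $i\ge2$, the square-free monomials in $z_1,y_2,\dots,y_{n-1}$ form an $F$-basis of $A_F$. Thus $A_F=M\oplus Mz_1$, where $M$ is the $F$-span of the monomials not involving $z_1$. For $a,b\in M$ we have $\Tr(a+bz_1)=hb$. Hence
\[
A_F^\Gamma=M\oplus h^{n-1}Mz_1=M\oplus My_n\cong M\oplus M/hM,\qquad\Tr A_F=hM=hA_F^\Gamma.
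\]
The algebra presented by~\eqref{eq:y} maps onto $A_F^\Gamma$. It is spanned over $F$ by the square-free monomials in $y_2,\dots,y_n$, and those involving $y_n$ are killed by $h$. Its dimension is therefore at most $\dim M+\dim M/hM$, and the map is bijective.
\end{proof}

\begin{proposition}\label{prop:D}
Theorem~\ref{thm:main} holds for $\Delta(G)={}^2\mr{D}_n$ and $p=2$.
\end{proposition}
\begin{proof}
Suppose first that $G$ is not adjoint with $n$ even. Then the weight $z_1=\varpi_n$ satisfies $z_1+\sigma z_1=x_1+\dots+x_{n-1}\in X$, and $A=A^\Gamma[z_1]$. So $\Ch^*(G)=\CH^*_K(G)$ by Lemma~\ref{lem:norm}. Lemma~\ref{lem:D} gives
\[
\widehat A=A^\Gamma/(h)=F_{n-1}\otimes\tp{2}{[\log_2n]}\otimes\OO_n,
\]
where the last two factors are generated by $y_2$ and by the $y_d$ with odd $d\ge3$. We also have $\Lambda^\Gamma=\bigoplus_{i<n}\Z x_i$, $N(x_i)=x_i^2$ and $N(z_1)=y_2$. Now we apply Theorem~\ref{thm:char}.
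\begin{itemize}\itemsep0pt
\item If $X=\Lambda$, we divide by the $x_i$ and by $y_2$, and obtain $\OO_n$.
\item If $X=\bigoplus\Z x_i$, we divide by the $x_i$ and adjoin a square root of $N(z_1)=y_2$. We obtain $\tp{1}{[\log_2n]+1}\otimes\OO_n$.
\item If $X$ is the root lattice and $n$ is odd, we divide by the $x_i+x_j$ with $i,j<n$ and by $N(x_1+x_n)=x_1^2$. As $n-1$ is even, \eqref{eq:diag} shows that this turns $F_{n-1}$ into $\tp{1}{1}$.
\end{itemize}

Now let $G$ be adjoint and $n$ even, and put $v:=v_2(n)$. The image of $X$ in $A$ is spanned by the $x_i+x_j$. It coincides with the image of $X^\Gamma$, because $x_{n-1}+x_n=x_1+\dots+x_{n-2}$ in $A$. Hence $N(X)$ and $\Tr(XA)$ lie in the ideal of $A^\Gamma$ generated by $X^\Gamma$. By Theorem~\ref{thm:char}(1), Lemma~\ref{lem:D} and~\eqref{eq:diag}, the ring $\Ch^*(G)$ is the algebra over $\FF_2[h]/(h^{2^v})$ with generators $y_i$ and relations~\eqref{eq:y}.

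It remains to remove the redundant generators. The first family of relations in~\eqref{eq:y} expresses every $y_i$ through $y_2$ and the $y_d$ with odd $d\ge3$. By induction on $j$,
\[
y_{2^j}=\sum_{i=0}^{j-1}h^{2^j-2^{i+1}}y_2^{2^i},\qquad y_{2^jd}=y_d^{2^j}+h^{2^j(d-1)}y_{2^j}.
\]
If $2^j>n$, then $j>v$ and $y_{2^j}=y_2^{2^{j-1}}$. If $2^jd\ge n$, then $2^jd>2^v$, which forces $2^j(d-1)\ge2^v$ and $y_{2^jd}=y_d^{2^j}$. So the relations $y_i=0$ for $i>n$ produce the algebra $\tp{1}{v}\otimes\tp{2}{[\log_2n]}\otimes\OO_n$, with $e_1=h$, $e_2=y_2$ and $e_d=y_d$. The relation $hy_n=0$ becomes the relation $e_1y=0$ of Theorem~\ref{thm:main}(2).
\end{proof}

\begin{corollary}\label{cor:D4}
Let $G$ be simply connected or adjoint of type ${}^2\mr{D}_4$, and let $p=2$. Then $\pi^*\colon\Ch^*(G)\to\Ch^*(G_K)^\Gamma$ is bijective.
\end{corollary}
\begin{proof}
In the simply connected case both rings have the basis $1,y_3$. In the adjoint case $\Ch^*(G_K)=A_F$ for $F=\FF_2[h]/(h^4)$, by~\eqref{eq:diag}. Lemma~\ref{lem:D} gives $A_F^\Gamma$ the presentation just found for $\Ch^*(G)$.
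\end{proof}

\subsection{Groups of type ${}^2\mr{E}_6$ at $p=2$}

In this section we apply Lemma~\ref{lem:tate} to relations of which we know little more than the degrees. Let $S:=\FF_2[\varpi_1,\dots,\varpi_6]$ and let $R$ be its image in $A$. By~\ref{rec:Kac}, the kernel of $S\to R$ is generated by a regular sequence $f_2,f_3,f_5,f_8,f_9,f_{12}$ with $\deg f_d=d$.

Put $M_d:=S/(f_i\mid i\le d)$. This is the quotient of $S$ by all relations of degree at most $d$, so both $\sigma$ and $W$ act on it. The element $f_d\in M_{d-1}$ is the only non-zero element of degree $d$ in the kernel of $M_{d-1}\to R$. It is therefore fixed by $\sigma$ and by $W$. Let $J_d$ be its annihilator in $\widehat M_{d-1}$, and put $j_d:=\mc P(J_d)$.

\begin{proposition}\label{prop:E6}
If $\Delta(G)={}^2\mr{E}_6$ and $p=2$, then $\Ch^*(G)\cong\tp{3}{1}\otimes\tp{5}{1}\otimes\tp{9}{1}$.
\end{proposition}
\begin{proof}
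\textbf{The relations of degrees $2$ and $3$.} We have $\widehat S=\FF_2[x,y,\varpi_1\varpi_6,\varpi_3\varpi_5]$, where $x:=\varpi_2$ and $y:=\varpi_4$. Write $i\sim j$ for the edges of the Dynkin diagram. The form $\sum_i\varpi_i^2-\sum_{i\sim j}\varpi_i\varpi_j$ is $W$-invariant, so it vanishes in $\mc A$ and reduces to $f_2$. Applying the Steenrod square $\mr{Sq}^2$, we see that $\sum_{i\sim j}\varpi_i\varpi_j(\varpi_i+\varpi_j)$ also vanishes in $A$. The classes of these two elements in $\widehat S$ are
\[
x^2+xy+y^2\qquad\text{and}\qquad xy(x+y),
\]
which form a regular sequence. In particular the second element is non-zero in $\widehat M_2$, so it equals $f_3$ in $M_2$. By Lemma~\ref{lem:tate}(1) we have $\widehat M_3=\widehat S/(f_2,f_3)$, with Poincar\'e series
\[
q:=\frac{(1-t^2)(1-t^3)}{(1-t)^2(1-t^2)^2}.
\]

\textbf{An invariant generator of degree $3$.} The series $\mc P(\widehat A)$ counts the fixed Schubert classes, so it is the graded trace of $\sigma$ on the coinvariant algebra $\mc A\otimes\QQ$. The basic invariants of $W$ have degrees $d=2,5,6,8,9,12$, and $\sigma=-w_0$ multiplies them by $(-1)^d$. Hence
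\[
\mc P(\widehat A)=\frac{\prod_d(1-(-t)^d)}{(1-t)^2(1-t^2)^2}=q\,(1+t^3)(1+t^5)(1-t^8)(1+t^9)(1-t^{12}).
\]
Since $R$ and $M_3$ agree in degree $3$, we get $\dim\widehat A^3>\dim\widehat R^3$. So there is an invariant element $\gamma\in A^3\setminus R$. By~\ref{rec:Kac} we have $A=R\oplus R\gamma$. Consequently $\widehat A$ is free over $\widehat R$ with basis $1,\gamma$, and
\begin{equation}\label{eq:PR}
\mc P(\widehat R)=q\,(1+t^5)(1-t^8)(1+t^9)(1-t^{12}).
\end{equation}

\textbf{The other relations.} We compare~\eqref{eq:PR} with Lemma~\ref{lem:tate}(3). Modulo $t^6$ the comparison gives $j_5(0)=1$. Thus $f_5$ is a trace in $M_3$, and $\mc P(\widehat M_5)=q(1+t^5)$. Modulo $t^{10}$ it then gives
\[
j_8+tj_9\equiv t\pmod{t^2}.
\]
So the degree one part of $J_8$ is a proper subspace of the plane $\FF_2x\oplus\FF_2y$. This subspace is stable under the reflections $s_2$ and $s_4$, which commute with $\sigma$ and fix $f_8$. They act on the plane by
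\[
s_2\colon(x,y)\mapsto(x+y,\,y),\qquad s_4\colon(x,y)\mapsto(x,\,x+y),
\]
and have no common stable line. The subspace is therefore zero. Hence $j_9(0)=1$, that is, $f_9$ is a trace in $M_8$. Now Lemma~\ref{lem:tate} gives
\[
\mc P(\widehat R)=(1-t^{12})(1+t^9)\bigl(q(1+t^5)(1-t^8)+2t^8j_8\bigr)+2t^{12}j_{12},
\]
and~\eqref{eq:PR} becomes
\[
(1+t^9)\,j_8+\frac{t^4}{1-t^{12}}\,j_{12}=0.
\]
Both summands have non-negative coefficients, so $J_8=J_{12}=0$. By parts (1) and (2) of Lemma~\ref{lem:tate},
\[
\widehat M_5=\widehat M_3\oplus\widehat M_3u_5,\qquad\widehat M_8=\widehat M_5/(f_8),\qquad\widehat M_9=\widehat M_8\oplus\widehat M_8u_9,\qquad\widehat R=\widehat M_9/(f_{12}),
\]
where $\deg u_d=d$ and the two direct sums are free modules of rank two.

\textbf{Conclusion.} Since $3\Lambda\subseteq X$, we have $C=\widehat A/\widehat S^{>0}\widehat A$. Reduce the four rings above modulo $\widehat S^{>0}$. The first acquires the basis $1,u_5$, so $f_8$ vanishes in it for degree reasons. The third then acquires the basis $1,u_5,u_9,u_5u_9$, so $f_{12}$ vanishes in it. Hence the square-free monomials in $\gamma,u_5,u_9$ form a basis of $C$. None of them has degree $6$, $10$ or $18$, so $\gamma^2=u_5^2=u_9^2=0$ in $C$. Finally, $A/XA$ is generated by the invariant element $\gamma$. Lemma~\ref{lem:norm} with $\lambda=0$ and Theorem~\ref{thm:char}(1) give $\Ch^*(G)=C$.
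\end{proof}

\subsection{Groups of type ${}^3\mr{D}_4$ at $p=3$}

In this section the ring $\widehat A$ has dimension $12$, and no presentation of $A$ is needed.

\begin{proposition}\label{prop:3D4}
If $\Delta(G)={}^3\mr{D}_4$ and $p=3$, then $\Ch^*(G)=C\cong\tp{4}{1}$.
\end{proposition}
\begin{proof}
We have $\Ch^*(G_K)=\FF_3$, so $\pi_*=0$ and $\Ch^*(G)=C$ by Theorem~\ref{thm:char}(1). By~\ref{rec:lattices},
\[
\mc P(\widehat A)=(1+t)(1+t^3)(1+t^4+t^8).
\]
Put $x:=\varpi_2$ and $b:=\varpi_1\varpi_3\varpi_4$. Then $x^2=b^2=0$ in $\widehat A$ for degree reasons.

Let $P'$ and $P''$ be the parabolic subgroups containing $B$ whose Levi subgroups have simple roots $\{\alpha_2\}$ and $\{\alpha_1,\alpha_3,\alpha_4\}$. Put $A':=\Ch^*((G/P')_K)$ and $A'':=\Ch^*((G/P'')_K)$. The projections from $(G/B)_K$ to these two varieties are a $\PP^1$-bundle and a product of three $\PP^1$-bundles. So $A$ is free over $A'$ on $1,x$, and free over $A''$ on the square-free monomials in $\varpi_1,\varpi_3,\varpi_4$. Among the latter only $1$ and $b$ are fixed by $\Gamma$. Hence $\widehat A$ is free over $\widehat{A'}$ on $1,x$ and free over $\widehat{A''}$ on $1,b$. It follows that
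\begin{align*}
D:=\widehat A/(x)&\cong\widehat{A'},&\mc P(D)&=(1+t^3)(1+t^4+t^8),\\
\widehat A/(b)&\cong\widehat{A''},&\mc P(\widehat A/(b))&=(1+t)(1+t^4+t^8).
\end{align*}
In particular, $x$ and $b$ span $\widehat A^1$ and $\widehat A^3$. As $2\Lambda\subseteq X$, we get $C=D/(b)$.

Let $u$ span $D^4$. The ring $\widehat A/(b)$ vanishes in degree $7$, so $bu$ spans $D^7$. On the $11$-dimensional variety $(G/P')_K$, the Schubert class dual to a fixed Schubert class is again fixed. Hence the product $D^4\times D^7\to D^{11}$ is non-zero, that is, $bu^2\ne0$. Thus the elements $u^i$ and $bu^i$ with $0\le i\le2$ form a basis of $D$, and $C=\FF_3[u]/(u^3)$.
\end{proof}

\subsection{The remaining characteristics}

In this section $p\ne[K:k]$, and $p=0$ is allowed. We use the usual transfer argument. If $[L:k]$ is invertible in $\FF$, then $\Ch^*(G)\to\Ch^*(G_L)$ is injective. If $L/k$ is also Galois, its image is the ring of Galois invariants.

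\begin{proposition}\label{prop:away}
Theorem~\ref{thm:main} holds if $[K:k]=2$ and $p\ne2$.
\end{proposition}
\begin{proof}
We have $\Ch^*(G)=\Ch^*(G_K)^\Gamma$. In type ${}^2\mr{D}_n$ already $\Ch^*(G_K)=\FF$. In types ${}^2\mr{A}_{n-1}$ and ${}^2\mr{E}_6$ we have $\sigma=-w_0$ on $\Lambda$. Since $\mc A$ is torsion-free and rationally generated by $\Lambda$, it follows that $\sigma=(-1)^dw_0$ on $\mc A^d$. The group $W$ acts trivially on $A/XA$, by~\ref{rec:flag} and because $X$ contains the roots. So $\Ch^*(G)$ is the part of $\Ch^*(G_K)$ of even degree, and the claim can be read off from the split case.
\end{proof}

\begin{proposition}\label{prop:D4rest}
Theorem~\ref{thm:main} holds for $\Delta(G)={}^3\mr{D}_4$ with $p\ne3$, and for $\Delta(G)={}^6\mr{D}_4$.
\end{proposition}
\begin{proof}
If $p\ne2,3$, then $\Ch^*(G)$ embeds into $\Ch^*(G_K)=\FF$.

Let $p=3$ and $\Delta(G)={}^6\mr{D}_4$. Let $L$ be the quadratic subextension of $K/k$. By Proposition~\ref{prop:3D4}, the ring $\Ch^*(G_L)$ is spanned by the images of the Schubert classes indexed by $\langle s_2,s_1s_3s_4\rangle$. These classes are fixed by all of $\Gamma$, so they are defined over $k$ by Lemma~\ref{lem:flag}. The injection $\Ch^*(G)\to\Ch^*(G_L)\cong\tp{4}{1}$ is therefore bijective.

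Let $p=2$. We claim that $\Ch^*(G)=\Ch^*(G_K)^\Gamma$. In type ${}^3\mr{D}_4$ this is the transfer argument. In type ${}^6\mr{D}_4$ let $\tau\in\Gamma$ be the transposition of $\alpha_3$ and $\alpha_4$, and let $L$ be its fixed field. Then $\Ch^*(G)$ embeds into $\Ch^*(G_L)$, which equals $\Ch^*(G_K)^\tau$ by Corollary~\ref{cor:D4}. If $c\in\Ch^*(G_L)$ is $\Gamma$-invariant over $K$, then its pushforward to $G$ pulls back to $3c=c$. This proves the claim.

If $G$ is simply connected, then $\Ch^*(G_K)=\tp{3}{1}$, and $\Gamma$ can only act trivially. If $G$ is adjoint, then
\[
\Ch^*(G_K)=H\otimes\FF_2[z_3]/(z_3^2),\qquad H:=\FF_2[a,b]/(a^4,b^4),
\]
where $a:=z_1$ and $b:=z_1+h$. The elements $a,b,a+b$ are the classes of $\varpi_4,\varpi_3,\varpi_1$, and $\Gamma$ permutes them. Let $\rho\in\Gamma$ have order $3$, and put $\gamma:=y_3+\rho y_3+\rho^2y_3$. This element is $\Gamma$-invariant; in type ${}^6\mr{D}_4$ we use here that $\tau y_3=y_3$. It is congruent to $z_3$ modulo $H^3$, and all elements of $H^3$ have square zero. Hence $\Ch^*(G_K)=H\otimes\FF_2[\gamma]/(\gamma^2)$ and $\Ch^*(G)\cong H^\Gamma\otimes\tp{3}{1}$.

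Over $\FF_4$ we can replace $a,b$ by eigenvectors $a',b'$ of $\rho$ without changing the form of the relations. The invariant monomials are the $(a')^i(b')^j$ with $i\equiv j$ modulo $3$, so $\dim H^\rho=6$. The elements
\[
e_2:=a^2+ab+b^2,\qquad e_3:=a^2b+ab^2,\qquad e_3':=a^3+a^2b+b^3
\]
are $\rho$-invariant and satisfy
\[
e_2^2=a^2b^2,\qquad e_2^3=e_3e_3'=a^3b^3,\qquad e_2^4=e_3^2=(e_3')^2=e_2e_3=e_2e_3'=0.
\]
Thus $1,e_2,e_3,e_3',e_2^2,e_2^3$ is a basis of $H^\rho$, which gives the presentation in type ${}^3\mr{D}_4$. The transposition $\tau$ exchanges $a$ and $b$. It fixes $e_2$ and $e_3$ and sends $e_3'$ to $e_3+e_3'$. So in type ${}^6\mr{D}_4$ we get $H^\Gamma=\FF_2[e_2,e_3]/(e_2^4,e_3^2,e_2e_3)$.
\end{proof}

\appendix
\section{Recollection on root data and split flag varieties}\label{sec:appendix}

\subsection{Character lattices}

\begin{expos}\label{rec:lattices}
The group $\Gamma$ acts faithfully on the Dynkin diagram, permuting the simple roots and the fundamental weights. The lattice $X$ is $\Gamma$-stable and contains the roots, and $\Lambda/X$ is the character group of $\pi_1(G)$. A left superscript on $\mu_l$ or on $\mu_{2,2}=\mu_2\times\mu_2$ records the order of $\Gamma$. The possibilities are as follows \cite[Planches]{Bou81}.
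\begin{itemize}\itemsep0pt
\item ${}^2\mr{A}_{n-1}$. Here $\Lambda=\bigoplus_{i=1}^n\Z x_i/\Z(x_1+\dots+x_n)$ and $\varpi_i=x_1+\dots+x_i$. We have $\sigma x_i=-x_{n+1-i}$, so $\sigma=-w_0$ for the longest element $w_0\in W$. For $\pi_1(G)=\mut{2}{l}$ the lattice $X$ is the kernel of $\Lambda\to\Z/l$, $x_i\mapsto1$.
\item ${}^2\mr{D}_n$. The lattice $\Lambda$ is generated by $x_1,\dots,x_n$ and $\varpi_n=\frac12\sum x_i$. The roots are $\pm x_i\pm x_j$, and $\sigma$ changes the sign of $x_n$. The lattice $X$ is $\Lambda$, or $\bigoplus\Z x_i$, or the root lattice. In the last case $\Lambda/X$ is $\Z/4$ with $\sigma=-1$ for odd $n$, and $(\Z/2)^2$ with the factors exchanged for even $n$.
\item ${}^2\mr{E}_6$. The group is simply connected or adjoint, and $3\Lambda\subseteq X$. The diagram consists of the chain $1,3,4,5,6$ and an edge joining $2$ and $4$. The automorphism $\sigma=-w_0$ reverses the chain.
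\item ${}^3\mr{D}_4$, ${}^6\mr{D}_4$. The group is simply connected or adjoint, and $2\Lambda\subseteq X$. The group $W^\Gamma$ is dihedral of order $12$ with generators $s_2$ and $s_1s_3s_4$, and the length function of $W$ is additive along reduced words in these generators. Hence $\sum_{w\in W^\Gamma}t^{\ell(w)}=(1+t)(1+t^3)(1+t^4+t^8)$, see \cite[Chapters~13 and~14]{Ca72}.
\end{itemize}
In the split part of Table~\ref{tab:main}, the symbols $\mu_2^{so}$ and $\mu_2^{hs}$ refer to the special orthogonal and half-spin groups.
\end{expos}

\subsection{Chow rings of split flag varieties}

\begin{expos}\label{rec:flag}
We use the following facts from \cite{De73,De74}. For a parabolic subgroup $P\ge B$ defined over $k$, the Schubert classes form a $\Z$-basis of $\CH^*((G/P)_K)$. This basis is permuted by $\Gamma$, and up to reordering it is self-dual for the intersection pairing. For $P=B$ it is indexed by $W$, with the class of $w$ in degree $\ell(w)$.

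The first Chern class identifies $\Lambda$ with $\mc A^1$. The ring $\mc A$ with this identification depends only on the root system. It is thus the singular cohomology ring of the complex flag variety, and in particular $\mc A/2$ carries Steenrod squares. The action of $W$ on $\Lambda$ extends to the ring $\mc A$, and $s_ia-a\in\alpha_i\mc A$ for all $a\in\mc A$. The ring $\Sym(\Lambda\otimes\QQ)$ is free over its $W$-invariants, and $\mc A\otimes\QQ$ is its quotient by the invariants of positive degree.

By \cite[p.~21, Remark~2]{Gro58} we have $\Ch^*(G_K)=A/XA$.
\end{expos}

\begin{expos}\label{rec:classical}
In type $\mr{A}_{n-1}$ we have $\mc A/2=F_n$. In type $\mr{D}_n$ the variety $(G/B)_K$ is the bundle of full flags in the tautological bundle over one component of the maximal orthogonal Grassmannian. The Chern roots of this bundle are $x_1,\dots,x_n$, up to a common sign. By \cite[Section~86]{EKM08}, the Chow ring of the component is generated by the classes $z_i=\frac12c_i(x_1,\dots,x_n)$, which vanish for $i\ge n$. Its defining relations modulo $2$ are $z_i^2=z_{2i}$, and the square-free monomials in $z_1,\dots,z_{n-1}$ form a basis. The flag bundle formula \cite[Example~3.3.5]{Fu98} then gives
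\[
\mc A/2=F_n[z_1,\dots,z_{n-1}]/(z_i^2+z_{2i}).
\]
\end{expos}

\begin{expos}\label{rec:Kac}
Kac \cite{Kac85} proved that the kernel of $\Sym(\Lambda/p)\to\mc A/p$ is generated by a homogeneous regular sequence, and that $\mc A/p$ is a free module over the image $R$ (see also \cite[Section~6]{Ki14}). He tabulated the degrees of this sequence together with the Chow rings of split groups \cite[Theorem~6 and Table~2]{Kac85}. For $\mr{E}_6$ and $p=2$ the degrees are $2,3,5,8,9,12$, and $A/R^{>0}A\cong\tp{3}{1}$. In this case $1,\gamma$ is therefore an $R$-basis of $A$ for every $\gamma\in A^3\setminus R$.
\end{expos}

\end{document}
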